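\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Rpt}{\mathbb{R}_+^2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[E-dilation of commuting CP-semigroups]
{E-dilation of commuting CP-semigroups (without strong commutativity)}
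\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{CP-semigroup, E-semigroup, two-parameter, dilation, subproduct system, superproduct system}
\subjclass[2020]{46L55, 46L57, 46L08}

\begin{abstract}
Shalit proved that two strongly commuting CP-semigroups on $B(H)$ have a minimal E-dilation, acting on some $B(K)$. We remove the assumption of strong commutativity: any two commuting CP-semigroups on $B(H)$, or on a direct sum of type I factors, have a minimal E-dilation. Two counterexamples show the limits of this theorem. There is a commuting pair of CP$_0$-semigroups on $B(H)$ that has no dilation on any $B(K)$; for normal dilations, this answers a question of Shalit and Skeide. There is also a commuting pair of CP$_0$-semigroups on $L^\infty[0,1]\bar\otimes B(\ell^2)$ that has no E-dilation at all.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cM$ be a von Neumann algebra on a separable Hilbert space $H$. By a \emph{CP-semigroup} on $\cM$ we mean a semigroup of normal, contractive, completely positive maps which starts at the identity and is pointwise continuous in the weak operator topology. It is an \emph{E-semigroup} if the maps are $*$-endomorphisms, and a subscript $0$ indicates that they are unital. Two commuting CP-semigroups $\{R_s\}_{s\ge0}$ and $\{S_t\}_{t\ge0}$ are the same thing as one CP-semigroup $P_{(s,t)}=R_sS_t$ over $\Rpt$. An \emph{E-dilation} of $P$ is an E-semigroup $\alpha$ over $\Rpt$, acting on a von Neumann algebra $\cR$ which contains $\cM$ as a corner $p\cR p$, such that
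\begin{equation}\label{eq:dil}
p\,\alpha_t(x)\,p=P_t(pxp),\qquad x\in\cR,\ t\in\Rpt .
\end{equation}

With one parameter an E-dilation always exists \cite{Bhat96,BS00,MS02,Arv03}. The same is true over $\N^2$, by Bhat \cite{Bhat98} for $B(H)$ and by Solel \cite{Sol06} in general. With three parameters it is false \cite{SS09,SS11,SS23}. The remaining case of $\Rpt$ was taken up by Shalit, under an additional hypothesis called \emph{strong commutativity}. He dilated strongly commuting CP$_0$-semigroups on any $\cM$ in \cite{Sha08}. In \cite{Sha11} he proved that strongly commuting CP-semigroups on $B(H)$, unital or not, have a minimal E-dilation with $\cR=B(K)$ and $K$ separable. The most complete later account is the memoir of Shalit and Skeide \cite{SS23}, which extends the strongly commuting theory to more parameters. As far as we know, the existence problem for a general commuting pair has remained open, even on $B(H)$.

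Our first result solves it for \emph{atomic} algebras, that is, for direct sums of type I factors.

\begin{theorem}\label{thm:A}
Let $\cM\subseteq B(H)$ be atomic, for instance $\cM=B(H)$, with $H$ separable. For any two commuting CP-semigroups $R$ and $S$ on $\cM$, the semigroup $P_{(s,t)}=R_sS_t$ has a minimal E-dilation $(K,u,\cR,\alpha)$ with $K$ separable. If $R$ and $S$ are unital, then so is $\alpha$.
\end{theorem}

Minimality is meant in the sense of \cite{Sha11}; see Definition \ref{def:min}. One conclusion of \cite{Sha11} is missing from Theorem \ref{thm:A}, namely $\cR=B(K)$. It cannot be retained.

\begin{theorem}\label{thm:B}
There are two commuting CP$_0$-semigroups on $B(H)$, with $H$ separable, that have no E-dilation with $\cR=B(K)$.
\end{theorem}

Shalit and Skeide ask whether there is a Markov (that is, unital) semigroup which has a dilation but no full dilation. This is one of the two open problems singled out in the abstract of \cite{SS23}. A normal dilation of a semigroup on $B(H)$ is full exactly when $\cR=B(K)$. So Theorems \ref{thm:A} and \ref{thm:B} together give an affirmative answer for normal dilations.

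One would like to have Theorem \ref{thm:A} on every von Neumann algebra, as one has over $\mathbb{R}_+$ and over $\N^2$. That statement is false.

\begin{theorem}\label{thm:C}
There are two commuting CP$_0$-semigroups on $L^\infty[0,1]\bar\otimes B(\ell^2)$ that have no E-dilation.
\end{theorem}

It follows that, among properly infinite algebras of type I, the atomic ones are precisely those on which every commuting pair can be dilated (Corollary \ref{cor}). Neither counterexample uses the continuity of the dilating semigroup.

\medskip
{\bf Overview of the paper.} Section \ref{sec:prelim} contains the definitions and Solel's theorem. Theorem \ref{thm:A} is proved in Section \ref{sec:A}. As in \cite{Sha11}, the starting point is Ptak's idea \cite{Ptak} of passing to a limit of dilations over finer and finer lattices. We take the limit of the dilating algebras themselves, so that no product system is needed.

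Theorem \ref{thm:B} is proved in Section \ref{sec:B}. The semigroup forces a certain vector to carry infinitely many entangled pairs, which no nonzero vector in a tensor product of Hilbert spaces can do (compare \cite{KSW}).

Section \ref{sec:chains} contains an elementary estimate, which is used in Section \ref{sec:C} to prove Theorem \ref{thm:C}. There a dilation would produce a measurable solution to a discrete form of Tsirelson's equation \cite{Tsi}. The argument is also related in spirit to the failure of fixed point theorems for random maps \cite{OO}. Two tools in that section are adapted from earlier work: the Fock space construction of a CP-semigroup from a subproduct system \cite{SS09,SS23}, and the superproduct system of a dilation \cite{SS23}.

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the second variable, $\N=\{0,1,\dots\}$, and $\mathbb{R}^2$ is ordered coordinatewise. From now on $s$ and $t$ usually denote elements of $\Rpt$.

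\subsection{CP-semigroups and E-dilations}
A weakly continuous semigroup of contractions on a Banach space is strongly continuous. Hence, if $P$ is a CP-semigroup over $\Rpt$, then $t\mapsto\rho\circ P_t$ is norm continuous for every $\rho\in\cM_*$. For the same reason, weak continuity need only be checked at $t=0$.

\begin{defin}
An \emph{E-dilation} of $P$ is a quadruple $(K,u,\cR,\alpha)$, where $u:H\to K$ is an isometry, $\cR\subseteq B(K)$ is a von Neumann algebra with $p:=uu^*\in\cR$ and $u^*\cR u=\cM$, and $\alpha$ is an E-semigroup on $\cR$ with $u^*\alpha_t(x)u=P_t(u^*xu)$ for all $x$ and $t$.
\end{defin}

We identify $H$ with $pK$ and $\cM$ with $p\cR p$, so that (\ref{eq:dil}) holds. As in \cite[Section 2]{Sha11} and \cite{SS23}, $\cM$ is a corner of $\cR$. Remark \ref{rem:weak} explains what happens if $p\in\cR$ is not required.

A projection $q\in\cR$ is \emph{coinvariant} if $\alpha_t(1-q)\le1-q$ for all $t$. It is \emph{multiplicative} if each map $q\alpha_t(\cdot)q$ is multiplicative on $q\cR q$. By (\ref{eq:dil}), $p$ is coinvariant.

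\begin{defin}[\cite{Sha11}]\label{def:min}
The dilation is \emph{minimal} if $\cR$ is generated by the algebras $\alpha_t(\cM)$, and $1$ is the only multiplicative coinvariant projection above $p$.
\end{defin}

Arveson's notion of minimality \cite{Arv03} asks instead that $p$ have central support $1$, together with the same generation property. For $\cM=B(H)$ this forces $\cR=B(K)$. By Theorem \ref{thm:B}, dilations that are minimal in that stronger sense need not exist.

\subsection{Discrete dilations}
The only dilation theorem that we use is the following.

\begin{theorem}[Solel {\cite[Theorem 5.13]{Sol06}}]\label{thm:Solel}
Let $\Theta,\Phi$ be commuting normal contractive completely positive maps on a von Neumann algebra $\cM$. There are a von Neumann algebra $\cR$ with corner $p\cR p=\cM$, and commuting normal $*$-endomorphisms $\beta,\gamma$ of $\cR$, such that $p\beta(x)p=\Theta(pxp)$ and $p\gamma(x)p=\Phi(pxp)$ for all $x\in\cR$.
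\end{theorem}

\section{E-dilation on atomic algebras}\label{sec:A}

Fix a CP-semigroup $P$ over $\Rpt$ on $\cM\subseteq B(H)$. For $\delta>0$ put $P^\delta=\delta^{-2}\int_{[0,\delta]^2}P_t\,dt$. Then $\|\rho\circ P^\delta-\rho\|\to0$ as $\delta\to0$, for every $\rho\in\cM_*$. Atomicity is not needed until Subsection \ref{subsec:corner}.

\subsection{A limit of discrete dilations}
For each $n\ge1$, Theorem \ref{thm:Solel} gives an algebra $\cR_n$ with $p_n\cR_np_n=\cM$, and a semigroup $\{\theta^n_k\}_{k\in\N^2}$ of endomorphisms of $\cR_n$ with $p_n\theta^n_k(x)p_n=P_{k/n}(p_nxp_n)$. Let $\cU$ be a free ultrafilter, and let $\cA$ be the C$^*$-ultraproduct of the $\cR_n$ along $\cU$. It contains $\cM$ as constant sequences. For $x=(x_n)\in\cA$ define
\[
E(x)=\text{weak$^*$-}\lim_{\cU}p_nx_np_n,\qquad
\theta_t(x)=\big(\theta^n_{\lfloor nt\rfloor}(x_n)\big).
\]
Let $\Theta_\delta(x)$ be the sequence whose $n$th term is the average of $\theta^n_k(x_n)$ over $k\in\N^2\cap[0,\delta n)^2$. Then $E:\cA\to\cM$ is unital and completely positive, $\theta_t$ is an endomorphism, and $\Theta_\delta$ is a completely positive contraction. The norm continuity of $t\mapsto\rho\circ P_t$ gives
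\begin{equation}\label{eq:E}
E\theta_t=P_tE,\qquad E\Theta_\delta=P^\delta E .
\end{equation}
Consider the C$^*$-subalgebra
\[
\cB=\Big\{x\in\cA:\ \lim_{\delta\to0}\,\lim_{\cU}\,\max_{k\in\N^2\cap[0,\delta n]^2}\|\theta^n_k(x_n)-x_n\|=0\Big\}.
\]
It is invariant under each $\theta_t$. It contains $\Theta_\delta(\cA)$, because a small shift changes only a small proportion of the terms in the average. For $x\in\cB$ we have $\|\Theta_\delta(x)-x\|\to0$ as $\delta\to0$. Since $\lfloor n(s+t)\rfloor-\lfloor ns\rfloor-\lfloor nt\rfloor\in\{0,1\}^2$, the restrictions of the $\theta_t$ to $\cB$ form a semigroup, and this semigroup is point-norm continuous.

Write $E=V^*\pi(\cdot)V$ in Stinespring form, with $\pi$ acting on a Hilbert space $G$. Represent $\cB$ on $L^2(\Rpt,G)$ by
\[
(\hat\pi(x)\xi)(t)=\pi(\theta_t(x))\xi(t),
\]
and let $\cR_0$ be the $\sigma$-weak closure of $\hat\pi(\cB)$.

\begin{proposition}\label{prop:F}
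There are an E-semigroup $\alpha$ on $\cR_0$, a normal unital completely positive map $F:\cR_0\to\cM$, and a completely positive contraction $\Lambda:\cM\to\cR_0$, such that
\[
F\hat\pi=E|_{\cB},\qquad F\alpha_t=P_tF,\qquad F\Lambda=\mathrm{id}.
\]
\end{proposition}

\begin{proof}
Let $W_s$ be the isometric shift by $s$ on $L^2(\Rpt,G)$. Then $W_s^*\hat\pi(x)W_s=\hat\pi(\theta_s(x))$. So $\alpha_s=W_s^*(\cdot)W_s$ restricts to a normal $*$-endomorphism of $\cR_0$, and $\alpha$ is continuous because $W$ is strongly continuous.

Put $V_\delta h=\delta^{-1}1_{[0,\delta]^2}\otimes Vh$. By (\ref{eq:E}), $P^\delta E(x)=V_\delta^*\hat\pi(x)V_\delta$ for $x\in\cB$. Thus, for $\rho\in\cM_*$, the functional $\rho\circ P^\delta\circ E$ on $\cB$ comes from the predual of $\cR_0$. This predual is norm closed in $\cB^*$, so it also contains the limit $\rho\circ E$. Hence $E|_\cB=F\hat\pi$ for a normal completely positive contraction $F$. The relation $F\alpha_t=P_tF$ follows from (\ref{eq:E}) by normality.

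Let $\Lambda$ be a pointwise $\sigma$-weak cluster point of the maps $\hat\pi\Theta_\delta|_\cM$ as $\delta\to0$. Since $F\hat\pi\Theta_\delta|_\cM=P^\delta$, we get $F\Lambda=\mathrm{id}$. Finally, $1=F\Lambda(1)\le F(1)\le1$.
\end{proof}

\begin{remark}\label{rem:weak}
Add a faithful normal representation of $\cR_0$ to the Stinespring representation of $F$. This gives an isometry $u$ with $u^*\cR_0u=\cM$ and $u^*\alpha_t(x)u=P_t(u^*xu)$. So if the requirement $uu^*\in\cR$ is dropped, then every commuting pair on every von Neumann algebra can be dilated. Theorem \ref{thm:C} shows that this requirement is a real restriction.
\end{remark}

\subsection{Finding the corner}\label{subsec:corner}

\begin{lemma}\label{lem:her}
Suppose that $\cM$ is atomic and $\rho\in\cM_*^+$. Every normal functional $\phi$ on $\cR_0$ with $0\le\phi\le\rho\circ F$ vanishes on $\ker F$.
\end{lemma}

\begin{proof}
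Choose projections $e_j\uparrow1_\cM$ in $\cM$ with $\dim e_j\cM e_j<\infty$. Weak and norm limits agree in finite dimensions, so $e_jxe_j=e_jE(x)e_j$ in $\cA$ for every $x\in\cA$.

Suppose that $\psi\in\cA^*$ and $0\le\psi\le\rho'\circ E$ for some $\rho'\in\cM_*^+$. Then $\psi(1_\cA-e_j)\le\rho'(1_\cM-e_j)\to0$. By the Cauchy--Schwarz inequality,
\[
\psi(x)=\lim_j\psi(e_jxe_j)=\lim_j\psi(e_jE(x)e_j)=\psi(E(x)).
\]
Thus $\psi=\sigma\circ E$, where $\sigma=\psi|_\cM$ satisfies $0\le\sigma\le\rho'$.

By (\ref{eq:E}) this applies to $\psi=\phi\circ\hat\pi\circ\Theta_\delta$ and $\rho'=\rho\circ P^\delta$. We obtain $\phi\circ\hat\pi\circ\Theta_\delta=\sigma_\delta\circ E$ with $0\le\sigma_\delta\le\rho\circ P^\delta$. Let $\sigma$ be a weak$^*$ cluster point of $\sigma_\delta$ as $\delta\to0$. Then $0\le\sigma\le\rho$, so $\sigma$ is normal, and $\phi\circ\hat\pi=\sigma\circ E$ on $\cB$. Hence $\phi=\sigma\circ F$.
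\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\rho$ be a faithful normal state of $\cM$, and let $p\in\cR_0$ be the support of $\rho\circ F$. Then $F(1-p)=0$, so $F(x)=F(pxp)$ for all $x$. The state $\rho\circ F$ is faithful on $p\cR_0p$. Its GNS vector for that algebra is therefore cyclic for the commutant, so the positive functionals dominated by $\rho\circ F$ separate the points of $p\cR_0p$. By Lemma \ref{lem:her}, $F$ is injective on $p\cR_0p$.

Thus $F:p\cR_0p\to\cM$ is a unital completely positive bijection, with the completely positive inverse $p\Lambda(\cdot)p$. Such a map is a $*$-isomorphism. When we use it to identify the two algebras, $F\alpha_t=P_tF$ becomes (\ref{eq:dil}).

It remains to make the dilation minimal and separable. Let $\cR_1\subseteq\cR_0$ be the $\sigma$-weakly closed $*$-algebra generated by the $\alpha_t(\cM)$. It is $\alpha$-invariant and, by continuity, countably generated. So the minimal Stinespring representation $\pi_0$ of $\cR_1\ni x\mapsto pxp\in B(H)$ acts on a separable space $K_0\supseteq H$. The projection of $K_0$ onto $H$ is $\pi_0(p)$. The ideal
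\[
J=\bigcap_{t\in\Rpt}\ker(\pi_0\alpha_t)=\bigcap_{t\in\Q_+^2}\ker(\pi_0\alpha_t)
\]
is $\sigma$-weakly closed, and it is the largest $\alpha$-invariant ideal with $pJ=0$. Hence $\alpha$ descends to $\cR=\cR_1/J$ and still satisfies (\ref{eq:dil}). The second description of $J$ shows that $\cR$ has separable predual. Add to $\pi_0$ a faithful separable representation of the direct summand $\ker\pi_0$ of $\cR$. This realizes $\cR$ on a separable space $K$ with $pK=H$.

Let $q\ge p$ be a multiplicative coinvariant projection in $\cR$. For $a\in\cM$ we have $q\alpha_t(a)^*(1-q)\alpha_t(a)q=0$, so $q$ commutes with $\alpha_t(\cM)$ and is central. Then $(1-q)\cR$ is an invariant ideal annihilated by $p$, and it is zero by the maximality of $J$. So the dilation is minimal.

If $P$ is unital, then $\alpha_t(p)\ge p$, so the projections $\alpha_t(p)$ increase with $t$. Their supremum is the unit of $\cR$, and every $\alpha_s$ fixes it.
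\end{proof}

\section{A pair on $B(H)$ with no dilation on $B(K)$}\label{sec:B}

\subsection{The semigroup}
We use two independent Markov chains on $\N\cup\{\infty\}$. The chain $Y$ stays at a finite state $j$ for an exponential time of rate $2^j$, and then moves to $j+1$. It reaches $\infty$ in finite time and stays there. The chain $X$ stays at $\infty$ for an exponential time of rate $1$. It then runs down through all the finite states, staying at $i\ge1$ for an exponential time of rate $2^i$, until it is absorbed at $0$. This makes sense because the total time spent in $\{1,2,\dots\}$ is finite. Let $q^X$ and $q^Y$ be the transition functions.

Let $\Sigma$ be the countable set of triples $x=(i,j,w)$, where $(i,j)\ne(\infty,\infty)$ and $w\in\{0,1\}^{\min(i,j)}$. It is the union of two \emph{sheets}, $\Sigma_1=\{j<\infty\}$ and $\Sigma_2=\{i<\infty\}$. Suppose that $x=(i,j,w)$ and $x'=(i',j',w')$ lie in a common sheet, that $i'\le i$ and $j'\ge j$, and that $w$ and $w'$ agree in their first $\min(i',j)$ letters. Then put
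\[
k_t(x,x')=q^X_{t_1}(i,i')\,q^Y_{t_2}(j,j')\,2^{\min(i',j)-\min(i',j')} .
\]
In all other cases put $k_t(x,x')=0$. In words, the first $\min(i',j)$ letters are kept, and the remaining letters of $w'$ are new fair bits.

After two steps, the number of letters kept is $\min(i',j,i'',j')=\min(i'',j)$. Moreover, if $x$ and $x''$ lie in a sheet, then so does every possible intermediate state. Hence
\begin{equation}\label{eq:CK}
k_{s+t}(x,x'')=\sum_{x'\in\Sigma_\sigma}k_s(x,x')\,k_t(x',x''),\qquad x,x''\in\Sigma_\sigma .
\end{equation}

Let $H_x$ have the orthonormal basis $\{e_{x\sigma}:x\in\Sigma_\sigma\}$, and let $H=\C e_\dagger\oplus\bigoplus_{x\in\Sigma}H_x$. Let $C_{xx'}:H_x\to H_{x'}$ send $e_{x\sigma}$ to $e_{x'\sigma}$ if $x'\in\Sigma_\sigma$, and to $0$ otherwise. Put $d_t(x)=k_t(x,x)^{1/2}$ and $d_t(\dagger)=1$. For a block matrix $a\in B(H)$ define
\begin{align*}
P_t(a)_{xx'}&=d_t(x)d_t(x')\,a_{xx'}\qquad(x\ne x'\text{ in }\Sigma\cup\{\dagger\}),\\
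P_t(a)_{\dagger\dagger}&=a_{\dagger\dagger},\\
P_t(a)_{xx}&=a_{\dagger\dagger}1+\sum_{x'\in\Sigma}k_t(x,x')\,C_{xx'}^*(a_{x'x'}-a_{\dagger\dagger}1)C_{xx'}\qquad(x\in\Sigma).
\end{align*}
These maps are unital. They form a semigroup, by (\ref{eq:CK}) and because $d_t(x)$ is an exponential function of $t$. They are normal and completely positive, being the sum of $a\mapsto d_tad_t$, of the maps $a\mapsto k_t(x,x')C_{xx'}^*a_{x'x'}C_{xx'}$ with $x\ne x'$, and of $a_{\dagger\dagger}$ times a positive operator. Since $d_t\to1$ strongly and $P_t$ is unital, $P_t(a)\to a$ weakly as $t\to0$. So $P$ is a CP$_0$-semigroup over $\Rpt$.

\subsection{Vectors in the product system}
Suppose that $\alpha$ is a dilation of $P$ on $B(K)$. The intertwiner spaces
\[
\cH_t=\{\xi\in B(K):\alpha_t(b)\xi=\xi b\text{ for all }b\in B(K)\}
\]
are Hilbert spaces, with $\xi^*\xi'=\langle\xi,\xi'\rangle1$. Multiplication is a unitary from $\cH_s\otimes\cH_t$ \emph{onto} $\cH_{s+t}$ (see \cite[Chapter 2]{Arv03}). For $g,h\in H$ define $\xi_t(g,h)\in\cH_t$ by $\xi_t(g,h)f=\alpha_t(|f\rangle\langle h|)g$ for $f\in K$. Then
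\begin{gather*}
\langle\xi_t(g,h),\xi_t(g',h')\rangle=\langle g,P_t(|h\rangle\langle h'|)g'\rangle,\\
\xi_{s+t}(g,h)=\sum_e\xi_s(g,e)\,\xi_t(e,h),
\end{gather*}
where $e$ runs over an orthonormal basis of $H$. The second formula uses $\alpha_s(1-p)g=0$.

The first formula shows that $\xi_t(e_\dagger,e_{x\sigma})=0$, and that $\xi_t(e_{x\sigma},e_{x'\sigma'})=0$ if $\sigma\ne\sigma'$. It also shows that
\[
\xi_t(x,x'):=\xi_t(e_{x\sigma},e_{x'\sigma})
\]
does not depend on the choice of the common sheet $\sigma$, and has squared norm $k_t(x,x')$. Two such vectors are orthogonal if they have the same initial state and different final states, or the same final state and different initial states. The second formula becomes
\begin{equation}\label{eq:CKxi}
\xi_{s+t}(x,x'')=\sum_{x'\in\Sigma_\sigma}\xi_s(x,x')\,\xi_t(x',x''),\qquad x,x''\in\Sigma_\sigma .
\end{equation}

Start $X$ at $\infty$ and $Y$ at $0$, and let $W$ be an independent sequence of fair bits. Let $Z(u,v)$ consist of $X(u)$, $Y(v)$ and the first $\min(X(u),Y(v))$ letters of $W$. Along an increasing staircase path, as long as it stays in $\Sigma$, $Z$ is a Markov chain with transition function $k$.

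Fix an integer $m\ge1$, and consider increasing staircases in the unit square made of steps of length $1/m$. A \emph{history} along a staircase assigns a state in $\Sigma$ to each of its mesh points. Its \emph{vector} is the product of the vectors $\xi_t(x,x')$ over the steps. Distinct histories along the same staircase have orthogonal vectors if they start with the same state, as one sees at the first point where they differ. The same holds if they end with the same state.

Let $A_*=\{X(1)=0,\ Y(1)=\infty\}$, an event of positive probability. Let $\gamma$ be a staircase from $(0,0)$ to $(1,1)$. Suppose that the event $A\subseteq A_*$ is determined by the values of $Z$ at the mesh points of $\gamma$, and that on $A$ these values lie in $\Sigma$. Let $\xi_\gamma(A)\in\cH_{(1,1)}$ be the sum of the vectors of the histories that make up $A$. Then
\[
\|\xi_\gamma(A)\|^2=\Pb(A).
\]

\begin{lemma}\label{lem:flip}
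Let $A\subseteq A_*$ depend only on the values of $X$ and $Y$ at mesh times, with $\xi_\gamma(A)$ defined. Let $\gamma'$ differ from $\gamma$ by one mesh square. Suppose that, on $A$, the values of $Z$ at the lower left and upper right corners of this square lie in a common sheet. Then $\xi_\gamma(A)=\xi_{\gamma'}(A)$.
\end{lemma}

\begin{proof}
The values of $X$ and $Y$ at the other two corners are determined by their values at these two. So membership in $A$ is decided by the points common to $\gamma$ and $\gamma'$. Summing over the state at the remaining corner gives the same result for both staircases, by (\ref{eq:CKxi}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $\gamma_0$ run along the bottom and the right side of the unit square, and put $\psi=\xi_{\gamma_0}(A_*)$. This vector is nonzero, and by (\ref{eq:CKxi}) it does not depend on $m$. We will show that it is orthogonal to every elementary tensor in
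\[
\cH_{(1,1)}=\cH_{(0,1)}\otimes\cH_{(1,0)},
\]
which is a contradiction.

Fix $N\ge1$. For mesh times $u$ and $v$, let $A_{uv}\subseteq A_*$ be the event that $u$ is the last mesh time at which $X\ge N$, that $v$ is the first mesh time at which $Y\ge N$, and that $X(u)$ and $Y(v)$ are finite. These events are disjoint. On $A_*$ both chains spend a positive time at $N$, so $\sum_{u,v}\Pb(A_{uv})\to\Pb(A_*)$ as $m\to\infty$. Therefore
\[
\psi_m:=\sum_{u,v}\xi_{\gamma_0}(A_{uv})\longrightarrow\psi .
\]

Let $\gamma_{uv}$ be the staircase
\[
(0,0)\to(0,v)\to(u,v)\to(u,1)\to(1,1).
\]
Every mesh square between $\gamma_0$ and $\gamma_{uv}$ lies below height $v$ or to the right of $u$. On $A_{uv}$ we have $Y<\infty$ in the first case and $X<\infty$ in the second. So Lemma \ref{lem:flip} gives
\[
\xi_{\gamma_0}(A_{uv})=\xi_{\gamma_{uv}}(A_{uv})=\sum_{w\in\{0,1\}^N}\psi_{uvw},
\]
where $\psi_{uvw}=\xi_{\gamma_{uv}}(A_{uv}\cap\{W\text{ begins with }w\})$. Note that $\|\psi_{uvw}\|^2=2^{-N}\Pb(A_{uv})$, and that $w$ can be read from $Z$ both at $(0,v)$ and at $(u,1)$.

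Consider the histories from $(0,0)$ to $(0,v)$ which start at $(\infty,0,\emptyset)$, have $j\ge N$ only at the last point, and there have a word beginning with $w$. Let $L_{vw}$ be the projection of $\cH_{(0,1)}$ onto the span of their vectors, tensored on the right with $\cH_{(0,1-v)}$. Similarly, consider the histories from $(u,1)$ to $(1,1)$ which end at $(0,\infty,\emptyset)$, have $i\ge N$ only at the first point, and there have a word beginning with $w$. Let $T_{uw}$ be the projection of $\cH_{(1,0)}$ onto the span of their vectors, tensored on the left with $\cH_{(u,0)}$.

By the orthogonality of histories, the $L_{vw}$ are mutually orthogonal, and so are the $T_{uw}$. The middle part of $\gamma_{uv}$ contributes vectors in $\cH_{(u,1-v)}=\cH_{(0,1-v)}\otimes\cH_{(u,0)}$. Hence $\psi_{uvw}$ lies in the range of $L_{vw}\otimes T_{uw}$. For unit vectors $\lambda\in\cH_{(0,1)}$ and $\tau\in\cH_{(1,0)}$, two applications of the Cauchy--Schwarz inequality give
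\begin{align*}
|\langle\lambda\otimes\tau,\psi_m\rangle|
&\le2^{-N/2}\sum_w\sum_{u,v}\Pb(A_{uv})^{1/2}\,\|L_{vw}\lambda\|\,\|T_{uw}\tau\|\\
&\le2^{-N/2}\sum_w\Big(\sum_v\|L_{vw}\lambda\|^2\Big)^{1/2}\Big(\sum_u\|T_{uw}\tau\|^2\Big)^{1/2}\le2^{-N/2}.
\end{align*}
Letting first $m\to\infty$ and then $N\to\infty$, we get $\langle\lambda\otimes\tau,\psi\rangle=0$. \qed

\section{An estimate for chains of unit vectors}\label{sec:chains}

For $L\ge2$ let $\varrho$ be the Hermitian $L\times L$ matrix with entries
\[
\varrho_{jj}=\frac1L,\qquad \varrho_{lj}=\frac{i}{\pi L(l-j)}\quad(l\ne j).
\]
Hilbert's inequality \cite{HLP} says that the matrix with entries $1/(l-j)$ off the diagonal, and $0$ on it, has norm at most $\pi$. Hence $0\le\varrho\le2/L$. Also $\operatorname{tr}\varrho=1$.

\begin{defin}\label{def:chain}
Let $\beta>0$ and $w\in\C$. An \emph{$(L,\beta,w)$-chain} is a family of vectors $a_j,b_j,r_j^-,r_j^+$, $1\le j\le L$, in a Hilbert space, such that:
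\begin{enumerate}
\item $a_j=\cos\beta\,b_j+\sin\beta\,r_j^+$ and $r_j^-=-\sin\beta\,b_j+\cos\beta\,r_j^+$;
\item for each $j$, the vectors $b_1,\dots,b_{j-1},a_j,\dots,a_L,r_j^-$ are orthonormal;
\item $\langle r_{j+1}^-,r_j^+\rangle=w$ for $j<L$.
\end{enumerate}
The \emph{value} of the chain is $\zeta=\sum_{l,j}\varrho_{lj}\langle b_l,a_j\rangle$.
\end{defin}

When $|w|<1$, these conditions are far from determining the value. The point of the next lemma is that (i) holds nevertheless. The proof exploits the familiar fact that the triangular part of Hilbert's matrix is unbounded.

\begin{lemma}\label{lem:chain}
For every $\delta\in(0,1)$ there are $L$, $k$, $\beta$ and $\delta'\in(0,\delta)$ with the following property. If $w\in\C$ and $z$ is the product of the values of $k$ $(L,\beta,w)$-chains, then:
\begin{enumerate}
\item[(i)] $|z|\ge1-\delta$;
\item[(ii)] if $|w|\ge1-\delta'$ and $\re w\le0$, then $|z-1|\le\delta$;
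\item[(iii)] if $|w-1|\le\delta'$, then $|z+1|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one chain. By (1),
\[
b_j=\cos\beta\,a_j-\sin\beta\,r_j^-,\qquad r_j^+=\sin\beta\,a_j+\cos\beta\,r_j^- .
\]
By (2), $r_j^+$ is therefore a unit vector with $\|r_j^+-r_j^-\|\le\beta$. Also $\langle b_l,a_j\rangle=0$ for $l<j$, and $\langle b_j,a_j\rangle=\cos\beta$. For $l>j$ we have $a_l\perp a_j$ and $r_l^-\perp b_j$, so
\[
\langle b_l,a_j\rangle=-\sin\beta\,\langle r_l^-,a_j\rangle=-\sin^2\beta\,\langle r_l^-,r_j^+\rangle .
\]
It follows that
\[
\zeta=1-\beta^2Q+O_L(\beta^3),\qquad Q=\frac12+\sum_{l>j}\varrho_{lj}\langle r_l^-,r_j^-\rangle ,
\]
where the constant in $O_L$ depends only on $L$. Since $2\re Q=\sum_{l,j}\varrho_{lj}\langle r_l^-,r_j^-\rangle$ and $0\le\varrho\le2/L$, we always have
\begin{equation}\label{eq:reQ}
0\le\re Q\le1 .
\end{equation}

Suppose now that $|w|\ge1-\delta'$, and put $\lambda=w/|w|$. By (3), $\|r_j^+-\lambda r_{j+1}^-\|^2=2-2|w|\le2\delta'$. So $\langle r_l^-,r_j^-\rangle=\lambda^{l-j}+O_L(\beta+\sqrt{\delta'})$, and
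\begin{equation}\label{eq:Q}
Q=\frac12+\frac i\pi h_L(\lambda)+O_L(\beta+\sqrt{\delta'}),\qquad
h_L(\lambda)=\sum_{m=1}^{L-1}\Big(1-\frac mL\Big)\frac{\lambda^m}m .
\end{equation}
We have $h_L(1)\to\infty$ as $L\to\infty$. On the other hand, if $\re\lambda\le0$, then summation by parts gives $|h_L(\lambda)|\le2/|1-\lambda|\le\sqrt2$.

Fix $L$ so large that $\kappa:=\pi^2/h_L(1)\le\delta/10$, and put $\beta=\sqrt{\kappa/k}$. If $\bar Q$ is the average of the $k$ numbers $Q$, then
\[
z=e^{-\kappa\bar Q}+O_L(k^{-1/2}).
\]
By (\ref{eq:reQ}), $|e^{-\kappa\bar Q}|\ge1-\kappa$. In case (ii), (\ref{eq:Q}) gives $|\kappa\bar Q|\le\kappa+O_L(k^{-1/2}+\sqrt{\delta'})$. In case (iii), it gives $\kappa\bar Q=\kappa/2+i\pi+O_L(k^{-1/2}+\sqrt{\delta'})$. All three assertions follow on taking $k$ large and $\delta'$ small.
\end{proof}

\section{A pair with no E-dilation}\label{sec:C}

Put $\delta_0=1/2$. Given $\delta_n$, let $L_n$, $k_n$, $\beta_n$ and $\delta_{n+1}=\delta'$ be the numbers that Lemma \ref{lem:chain} provides for $\delta=\delta_n$. Give $Y=\{\pm1\}^{\N}$ the coin tossing measure.

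The plan is as follows. We draw a circuit made of nested boxes, and turn it into a CP-semigroup. A dilation will assign a number $z_n(y)$ to the boxes of level $n$. This number will not depend on $y_0,\dots,y_{n-1}$, and it will be a product of values of $(L_n,\beta_n,y_nz_{n+1})$-chains. Lemma \ref{lem:chain} will show that no such measurable functions exist.

\subsection{The circuit}
We use the compass directions SE, NW, etc.\ in the plane. Squares and rectangles have sides parallel to the axes. The \emph{SE boundary} of a rectangle consists of its bottom and right sides, and the \emph{NW boundary} of its left and top sides. Both are increasing staircases.

A \emph{wire} is a polygonal arc that runs strictly from SE to NW. It therefore meets an increasing staircase at most once. Wires are allowed to cross one another. Each wire carries a copy of $\ell^2$, with basis $e_0,e_1,\dots$. We call $e_0$, and any tensor power of it, the \emph{vacuum}. A \emph{gate} is a point where finitely many wires end and finitely many begin. It is equipped with a unitary from the tensor product of the incoming wires to that of the outgoing wires, sending vacuum to vacuum.

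A \emph{box of level $n$} is an open square with the following contents, where $L=L_n$, $k=k_n$ and $\beta=\beta_n$.
\begin{itemize}
\item Small squares $T_1,T_1',\dots,T_k,T_k'$ are placed corner to corner along the SW--NE diagonal of the box, away from its boundary. There is a gate $G^-$ strictly SE of all of them, and a gate $G^+$ strictly NW of all of them.
\item The \emph{input wire} enters the box at its SE corner and ends at $G^-$. The \emph{output wire} begins at $G^+$ and leaves the box at its NW corner.
\item For each $i$, a \emph{reference wire} goes from $G^-$ to $G^+$ through the interior of $T_i'$.
\item In the interior of each $T_i$ there are gates $G_1,\dots,G_L$, placed in this order along its SE--NW diagonal. Strictly between any two consecutive gates, centred on that diagonal, there is a box of level $n+1$.
\item For each $i$ there are two strands of wires $G^-\to G_1\to\dots\to G_L\to G^+$, called the \emph{rail} and the \emph{line}. The rail avoids the closures of the boxes of level $n+1$. Between $G_j$ and $G_{j+1}$, the line is made of the input wire and the output wire of the box placed there.
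\end{itemize}

The unitaries depend on $y\in Y$. Choose $g_1,\dots,g_L\in\ell^2$ with $\langle g_l,g_j\rangle=\varrho_{lj}$. Ordering the factors as rail, line, reference, put
\[
\chi=\sum_{j=1}^Le_j\otimes e_0\otimes g_j .
\]
This is a unit vector orthogonal to the vacuum. The gate $G^-$ is any vacuum preserving unitary $\ell^2\to(\ell^2)^{\otimes3k}$ with $e_1\mapsto\chi^{\otimes k}$, and $G^+$ is its inverse. The gate $G_j$ acts on rail and line by
\begin{equation}\label{eq:gate}
\begin{aligned}
e_j\otimes e_0&\mapsto\phantom{-}\cos\beta\;e_j\otimes e_0+y_n\sin\beta\;e_0\otimes e_1,\\
e_0\otimes e_1&\mapsto-\sin\beta\;e_j\otimes e_0+y_n\cos\beta\;e_0\otimes e_1,
\end{aligned}
\end{equation}
and it fixes the other basis tensors. Thus the contents of a box of level $n$ depend only on $y_n,y_{n+1},\dots$.

There is one box $B_0$ of level $0$. We make all boxes of a given level, with their contents, rational translates of one another. We also make them so small that the side lengths of all boxes of level $n$ add up to at most $2^{-n}$. Let $\cC$ be the compact set of points that lie in boxes of every level. Its projections on the two axes are null sets. A compact set that misses $\cC$ meets only finitely many gates and wires.

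Call a point of $B_0$ \emph{generic} if it lies on no wire, and if the horizontal and vertical lines through it miss $\cC$, all gates, and all corners of boxes. The generic points form an open set of full measure. We only consider closed rectangles, possibly degenerate, whose corners are generic. All fields below are defined almost everywhere.

\subsection{The semigroup}
Let $\Omega=B_0\times Y$. For $\omega=(v,y)$, write $\omega+t=(v+t,y)$. We define a Hilbert space $\cE(\omega,t)$ attached to the rectangle $D=[v,v+t]$. If $D\subseteq B_0$ misses $\cC$, it is the tensor product of the wires that cross the SE boundary of $D$. If $D\subseteq B_0$ meets $\cC$, it is one dimensional, and is spanned by a unit vector that we again call the vacuum. If $D\not\subseteq B_0$, it is $0$.

There are isometries
\[
\Delta:\cE(\omega,s+t)\to\cE(\omega,s)\otimes\cE(\omega+s,t),
\]
defined as follows. If $[v,v+s+t]$ misses $\cC$, apply the gates lying between its SE boundary and the SE boundaries of the two smaller rectangles, proceeding from SE to NW. Otherwise, send the vacuum to the tensor product of the two vacua. Since gates preserve the vacuum, $\Delta$ is coassociative.

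Write $(v,y)\sim_t(v',y')$ if, for some $n$, the rectangles $[v,v+t]$ and $[v',v'+t]$ lie in boxes of level $n$, occupy the same position in these boxes, and $y_m=y'_m$ for all $m\ge n$. One may always take $n$ to be the deepest level of a box containing the rectangle. So $\sim_t$ is an equivalence relation on $\{\omega:v+t\in B_0\}$, with finite classes. For equivalent points, translation identifies the spaces $\cE$ and the maps $\Delta$ of all subrectangles. Moreover,
\begin{equation}\label{eq:sim}
\omega\sim_{s+t}\omega'\quad\Longleftrightarrow\quad\omega\sim_s\omega'\ \text{ and }\ \omega+s\sim_t\omega'+s .
\end{equation}
The forward implication is clear. For the converse, boxes containing $[v,v+s]$ and $[v+s,v+s+t]$ share the point $v+s$, so they are nested. The larger one contains the whole rectangle, and its level witnesses $\omega\sim_{s+t}\omega'$.

Fix a countable dense set $\mathcal D$ of generic points, and put
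\[
\cF(\omega)=\bigoplus_{d\in\mathcal D,\ d\ge v}\cE(\omega,d-v),\qquad H=\int_\Omega^\oplus\cF(\omega)\,d\omega .
\]
Let $\cM$ be the algebra of bounded operators on $H$ of the form
\[
(a\xi)(\omega)=\sum_{\omega'\sim_0\omega}a(\omega,\omega')\,\xi(\omega').
\]
It is a direct integral of infinite dimensional type I factors over the nonatomic space $\Omega/\!\sim_0$. Hence $\cM\cong L^\infty[0,1]\bar\otimes B(\ell^2)$.

Define a contraction $V_t(\omega):\cF(\omega)\to\cE(\omega,t)\otimes\cF(\omega+t)$ to be $\Delta$ on the summands with $d\ge v+t$, and $0$ on the others. Finally, put
\[
P_t(a)(\omega,\omega')=
\begin{cases}
V_t(\omega)^*\big(1\otimes a(\omega+t,\omega'+t)\big)V_t(\omega')&\text{if }\omega\sim_t\omega',\\
0&\text{otherwise.}
\end{cases}
\]

\begin{lemma}
$P$ is a CP-semigroup over $\Rpt$ on $\cM$.
\end{lemma}

\begin{proof}
The operator $P_t(a)$ is block diagonal with respect to the classes of $\sim_t$, and each block is obtained from a block of $1\otimes a$ by conjugation with a contraction. So $P_t$ is normal, contractive and completely positive. Coassociativity gives
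\begin{equation}\label{eq:V}
(1\otimes V_t(\omega+s))\,V_s(\omega)=(\Delta\otimes1)\,V_{s+t}(\omega).
\end{equation}
Together with (\ref{eq:sim}), this yields $P_sP_t=P_{s+t}$.

For continuity, consider vectors $\xi\in H$ that take values in a single summand $d$, and are supported over a compact set of points $v<d$ for which $[v,d]$ has generic corners. Such vectors are total. On the support of $\xi$ the summand is locally constant in $v$. For small $t$ we have there $\cE(\omega,t)=\C$, $V_t(\omega)\xi(\omega)=\xi(\omega)$, and $\sim_t$ coincides with $\sim_0$. So for two such vectors $\langle\xi,P_t(a)\xi'\rangle=\langle\xi_t,a\xi_t'\rangle$, where $\xi_t$ is the translate of $\xi$ by $t$. This tends to $\langle\xi,a\xi'\rangle$ as $t\to0$.
\end{proof}

\subsection{What a dilation provides}
Assume from now on that $P$ has an E-dilation, acting on $\cR$.

\begin{lemma}\label{lem:super}
There are Hilbert spaces $\cH(\omega,t)\supseteq\cE(\omega,t)$, for $t\in\Q_+^2$ and almost every $\omega$, and associative isometric products
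\[
\cH(\omega,s)\otimes\cH(\omega+s,t)\to\cH(\omega,s+t),
\]
with the following properties outside a null set.
\begin{enumerate}
\item[(a)] $\Delta$ followed by the product is the inclusion of $\cE(\omega,s+t)$ in $\cH(\omega,s+t)$.
\item[(b)] Inner products between products of basis tensors, taken from the spaces $\cE$ of consecutive subrectangles, are measurable functions of $\omega$. For a rectangle of size $t$, they are unchanged when $\omega$ is replaced by a $\sim_t$-equivalent point.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a measurable field of unit vectors $f(\omega)\in\cF(\omega)$, and let $q\in\cM$ be the projection onto it. Then $q\cR q=q\cM q$ is the algebra of scalar kernels on $\sim_0$. The diagonal kernels form a maximal abelian subalgebra $L^\infty(\Omega)$ of it. We identify a bounded field $g(\omega)\in\cF(\omega)$ with the diagonal kernel $|g(\omega)\rangle\langle f(\omega)|\in\cM q$.

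Every bounded measurable field $\eta(\omega)\in\cE(\omega,t)$ can be written as
\[
\eta(\omega)=(1\otimes h(\omega+t)^*)\,V_t(\omega)\,g(\omega)
\]
with bounded fields $g$ and $h$. Indeed, choose $d\in\mathcal D$ measurably, with $d\ge v+t$ and so close to $v+t$ that $\Delta$ identifies $\cE(\omega,d-v)$ with $\cE(\omega,t)\otimes\C$. Then take $g(\omega)=\eta(\omega)$ and let $h(\omega+t)$ be the vacuum, both in the summand $d$. Put
\[
\hat\eta=\alpha_t(h^*)\,g\in\alpha_t(q)\cR q .
\]
For $b\in q\cM q$ we have $\hat\eta^*\alpha_t(b)\hat\eta'=g^*P_t(hbh'^*)g'$. This operator has the kernel
\begin{equation}\label{eq:kernel}
b(\omega+t,\omega'+t)\,\langle\eta(\omega),\eta'(\omega')\rangle\quad\text{if }\omega\sim_t\omega',\qquad0\quad\text{otherwise.}
\end{equation}
In particular $\hat\eta$ depends only on $\eta$, and $\hat\eta^*\hat\eta'$ is the function $\langle\eta,\eta'\rangle$.

Call $\hat\eta$ a \emph{word} of size $t$. If $x$ and $z$ are words of sizes $s$ and $t$, call $x\cdot z:=\alpha_s(z)x$ a word of size $s+t$. This product is associative. Every word $x$ of size $t$ satisfies
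\begin{equation}\label{eq:cov}
\alpha_t(\phi)\,x=x\,\phi(\cdot+t),\qquad\phi\in L^\infty(\Omega),
\end{equation}
where $\phi$ is extended by $0$ outside $\Omega$. For $x=\hat\eta$ this is seen by expanding $c^*c$ with (\ref{eq:kernel}), where $c$ is the difference of the two sides. It then passes to products.

Let $x,x'$ be words of size $t$. Then $x^*x'$ lies in $q\cR q=q\cM q$; this is the step that requires $\cM$ to be a corner. By (\ref{eq:cov}) it is supported where $v+t\in B_0$, and it commutes with all functions supported there. Hence $x^*x'\in L^\infty(\Omega)$. Using (\ref{eq:cov}) again, for words $x,x'$ of size $s$ and $z,z'$ of size $t$ we get
\begin{equation}\label{eq:mult}
(x\cdot z)^*(x'\cdot z')=x^*\alpha_s(z^*z')x'=(x^*x')\,(z^*z')(\cdot+s).
\end{equation}

A \emph{transport} is a map $\tau:B\times Y\to B'\times Y$ which translates a box $B$ of some level $n$ onto a box $B'$ of the same level, and changes the signs of some of $y_0,\dots,y_{n-1}$. There are countably many transports, and they account for all the equivalences $\sim_t$. For each rational $t$, fix a countable family of fields which is total in almost every fibre and includes the fields of basis tensors. We take it to be stable under restriction to the rectangles inside a box, and under transports.

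For almost every $\omega$, the numbers $(x^*x')(\omega)$ form a positive semidefinite kernel on the countable set of words of size $t$ built from these fields. Let $\cH(\omega,t)$ be the associated Hilbert space. It contains $\cE(\omega,t)$ by (\ref{eq:kernel}), and the products are isometric by (\ref{eq:mult}).

To prove (a), let $\eta,\eta_1,\eta_2$ have sizes $s+t,s,t$. By (\ref{eq:dil}) and (\ref{eq:V}),
\[
\hat\eta^*(\hat\eta_1\cdot\hat\eta_2)=g^*P_s\big(P_t(hh_2^*)\,g_2h_1^*\big)g_1=\langle\Delta\eta,\eta_1\otimes\eta_2(\cdot+s)\rangle .
\]
So the inner product of $\eta(\omega)$ with the image of $\Delta\eta(\omega)$ in $\cH(\omega,s+t)$ is $\|\eta(\omega)\|^2$. The two vectors have the same norm, and hence they are equal.

Measurability in (b) is clear. Let $\tau:B\times Y\to B'\times Y$ be a transport, and let $U\in q\cM q$ be the partial isometry with kernel $U(\tau\omega,\omega)=1$. Suppose that $\eta$ vanishes except on rectangles inside $B$, and let $\tau\eta$ be the transported field. Expanding with (\ref{eq:kernel}) as before gives $\alpha_t(U)\hat\eta=\widehat{\tau\eta}\,U$. Hence $\alpha_t(U)x=(\tau x)U$ for every word $x$ of size $t$ built from such fields. Since $\alpha_t(U^*U)x=x$ by (\ref{eq:cov}), we get $x^*x'=U^*(\tau x)^*(\tau x')U$. This is the invariance asserted in (b).
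\end{proof}

By Fubini's theorem there is $o\in\mathbb{R}^2$ such that all points of $\Gamma=(o+\Q^2)\cap B_0$ are generic, and such that, for almost every $y$, Lemma \ref{lem:super} holds at all the points $(v,y)$ with $v\in\Gamma$. From now on, all staircases and rectangles have their corners in $\Gamma$.

Let $\gamma$ be an increasing staircase, and let $\phi$ be a vector in the tensor product of the wires that cross it. The edges of $\gamma$ are degenerate rectangles that miss $\cC$. Multiplying their spaces $\cE$, we obtain a vector $[\gamma,\phi]$ in the space $\cH$ of the rectangle spanned by $\gamma$, and $\phi\mapsto[\gamma,\phi]$ is isometric. Property (a), applied to the SE and NW boundaries of a rectangle, gives two rules.
\begin{enumerate}
\item[(R1)] $[\gamma,\phi]$ does not change if $\gamma$ is moved to the NW across a rectangle that misses $\cC$, and the gates in this rectangle are applied to $\phi$.
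\item[(R2)] $[\gamma,\phi]$ does not change if $\gamma$ is moved across any rectangle, provided that the wires crossing the boundary of the rectangle are in the vacuum state.
\end{enumerate}

In a box of level $n$, choose a rectangle $D_n$ whose interior contains $G^\pm$ and all the squares $T_i,T_i'$. Its SE boundary is crossed only by the input wire, and its NW boundary only by the output wire. Define
\[
z_n(y)=\big\langle[\text{NW boundary of }D_n,\,e_1],\ [\text{SE boundary of }D_n,\,e_1]\big\rangle .
\]
By (b), $z_n$ is a measurable function of $(y_n,y_{n+1},\dots)$ alone. Also by (b), the copies of $D_n$ in the other boxes of level $n$ give the same function.

\begin{lemma}\label{lem:rec}
For almost every $y$, the number $z_n$ is the product of the values of $k_n$ $(L_n,\beta_n,y_nz_{n+1})$-chains.
\end{lemma}

\begin{proof}
Perturb the squares $T_i,T_i'$ slightly to rectangles with corners in $\Gamma$, still placed corner to corner. Using (R1), move the SE boundary of $D_n$ across $G^-$ until it follows the SE boundaries of $T_1,T_1',\dots,T_k,T_k'$. Likewise, move the NW boundary of $D_n$ back across $G^+$ until it follows their NW boundaries. The two staircases now carry the state $\chi^{\otimes k}$. We may take them to coincide outside these rectangles, where no wire crosses them. Since the products are isometric and $T_i'$ contains no gate, we get $z_n=\zeta_1\cdots\zeta_k$, with
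\[
\zeta_i=\sum_{l,j}\langle g_l,g_j\rangle\langle b_l,a_j\rangle=\sum_{l,j}\varrho_{lj}\langle b_l,a_j\rangle .
\]
Here $a_j$ and $b_j$ are the vectors given by the state $e_j\otimes e_0$ of rail and line, on the SE boundary and on the NW boundary of $T_i$, respectively.

Fix $i$. We choose staircases $\gamma_j^-$ and $\gamma_j^+$ joining the SW and NE corners of $T_i$, which pass just before and just after $G_j$. Let $\gamma_1^-$ and $\gamma_L^+$ be the SE and NW boundaries of $T_i$. For $j<L$, let $\gamma_j^+$ and $\gamma_{j+1}^-$ follow the SE and NW boundaries of the copy of $D_{n+1}$ between $G_j$ and $G_{j+1}$, and let them coincide elsewhere. Each of these staircases is crossed by one wire of the rail and one wire of the line. The region between $\gamma_j^-$ and $\gamma_j^+$ misses $\cC$, and its only gate is $G_j$. Put
\[
r_j^-=[\gamma_j^-,e_0\otimes e_1],\qquad r_j^+=y_n\,[\gamma_j^+,e_0\otimes e_1].
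\]

The state $e_m\otimes e_0$ is fixed by $G_j$ for $j\ne m$, and it leaves the line in the vacuum. By (R1) and (R2), it therefore gives the vector $a_m$ on all our staircases up to $\gamma_m^-$, and the vector $b_m$ on all of them from $\gamma_m^+$ on. Condition (2) of Definition \ref{def:chain} follows, because the vectors listed there come from distinct basis tensors on $\gamma_j^-$. Condition (1) is (R1) for the gate (\ref{eq:gate}). Finally, $\gamma_j^+$ and $\gamma_{j+1}^-$ differ only around a copy of $D_{n+1}$, so $\langle r_{j+1}^-,r_j^+\rangle=y_nz_{n+1}$. This is condition (3).
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
By Lemmas \ref{lem:rec} and \ref{lem:chain}(i), $|z_n|\ge1-\delta_n$ almost surely, for every $n$. Let $A_n$ be the event that $|z_n-\sigma_n|\le\delta_n$ for some sign $\sigma_n\in\{\pm1\}$, which is then unique. Apply parts (ii) and (iii) of Lemma \ref{lem:chain} with $w=y_nz_{n+1}$. We find that:
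\begin{itemize}
\item if $\re(y_nz_{n+1})\le0$, then $A_n$ holds;
\item if $A_{n+1}$ holds, then $A_n$ holds and $\sigma_n=-y_n\sigma_{n+1}$.
\end{itemize}
Since $y_n$ is independent of $z_{n+1}$, it follows that $\Pb(A_n^c)\le\frac12\Pb(A_{n+1}^c)$ for all $n$. So every $A_n$ has probability $1$, and
\[
\sigma_0=(-1)^{n+1}\,y_0y_1\cdots y_n\,\sigma_{n+1}\qquad\text{almost surely.}
\]
As $\sigma_{n+1}$ depends only on $y_{n+1},y_{n+2},\dots$, integrating over $y_n$ shows that $\sigma_0$ is orthogonal to every function of $y_0,\dots,y_{n-1}$. This holds for all $n$, so $\sigma_0=0$, which is absurd. Hence $P$ has no E-dilation.

To make the example unital, fix a normal state $\phi$ of $\cM$. On $\cM\oplus\cM\cong\cM$ define the CP$_0$-semigroup
\[
\tilde P_t(a\oplus b)=\big(P_t(a)+\phi(b)(1-P_t(1))\big)\oplus b .
\]
Suppose that $\alpha$ dilates $\tilde P$ on $\cR$, and let $p_2=0\oplus1$. Then $\alpha_t(p_2)\ge p_2$, so the algebra $(1-p_2)\cR(1-p_2)$ is invariant under $\alpha$. The restriction of $\alpha$ to this algebra is an E-dilation of $P$, which is impossible. \qed

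\begin{corollary}\label{cor}
Let $\cM$ be a properly infinite von Neumann algebra of type I on a separable Hilbert space. Then every commuting pair of CP-semigroups on $\cM$ has an E-dilation if and only if $\cM$ is atomic.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:A}. If $\cM$ is not atomic, it has a direct summand isomorphic to $L^\infty[0,1]\bar\otimes B(\ell^2)$. Put the pair of Theorem \ref{thm:C} on this summand, and the identity on its complement. An E-dilation of the resulting pair would also dilate the original one, with $p$ replaced by the unit of the summand.
\end{proof}

\begin{remark}
We have not determined all the algebras on which every commuting pair has an E-dilation. In particular, our results do not cover $L^\infty[0,1]$ or the factors of types II and III. For $\cM=M_n(\C)$, Theorem \ref{thm:A} gives a minimal E-dilation, but we do not know whether one can always take $\cR=B(K)$.
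\end{remark}

\end{document}
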